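\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CO}{\mathcal O}
\newcommand{\CG}{\mathcal G}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
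\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\diag}{diag}

\title{Covers of curves with prescribed wildly ramified germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the number of Galois covers of a curve in characteristic $p$ which have given germs at the branch points.
For the group $\SL_2(\FF_p)$ with $p$ odd, a general curve of any genus, and wild germs of arbitrary conductor, we show that this number is a sum of $p$ terms.
Each term is the product of an explicit factor depending on the genus and one factor for each germ.
It follows that every wild germ counts like a fixed non-negative integral combination of tame germs.
For any subgroup of $\GL_n(\FF_q)$, we show that a cover of the affine line with conductor less than $p/(2n-2)$ is determined by its germ at infinity, and we decide which germs occur.
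\end{abstract}

\section{Introduction}

A $G$-Galois cover of Riemann surfaces is described near each branch point by a conjugacy class of $G$.
By Riemann's existence theorem and a formula of Frobenius, the number of covers with given classes is a sum over the characters of $G$.
Each term has one factor for the genus and one for each branch point.

Now let $k$ be an algebraically closed field whose characteristic $p$ divides $|G|$.
The groups which occur over an affine $k$-curve are known by \cite{Ra} and \cite{Ha:ab}, but the covers are much harder to describe.
A wildly ramified germ has moduli, which Pries studies in \cite{Pr}.
As explained in \cite[Section 4.4]{Pr}, a cover deforms together with its germs, so the Hurwitz space has the same dimension as the product of the local equiramified deformation spaces.
This leaves open the degree of the map from the former to the latter.
In other words, how many covers have a given collection of germs?

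When $G$ is a $p$-group, the answer is due to Harbater \cite{Ha:mod}; see also \cite{Ka:lg}.
In particular, every such germ extends uniquely to the affine line.
Among non-solvable groups, Bouw and Wewers \cite{BW} count the tame $\SL_2(\FF_p)$-covers of the line with three branch points, and some tame four-point numbers are found in \cite{BO}.
There are existence results for wild covers with given conductor, for example in \cite{BP} and \cite{Pr:cond}.
This paper concerns the number of wildly ramified covers when $G$ is a linear group in characteristic $p$.

\paragraph{Results.}

Let $\CO=k[[t]]$ and $K=k((t))$, and let $I_K$ be the absolute Galois group of $K$.
Suppose first that $p$ is odd and $G=\SL_2(\FF_p)$.
A {\it germ} is a continuous homomorphism $\rho:I_K\to G$, up to conjugation by $\GL_2(\FF_p)$.
Let $X$ be a smooth projective connected $k$-curve of genus $g$, with distinct points $x_1,\ldots,x_n$ and formal parameters $t_i$ at $x_i$.
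Given germs $\rho_1,\ldots,\rho_n$, let
\[
H_g(\rho_1,\ldots,\rho_n)=\frac{1}{|G|}\,\#\{\pi_1(X-\{x_1,\ldots,x_n\})\to G \text{ with germ } \rho_i \text{ at } x_i\}.
\]
Changing $t_i$ moves a wild germ through all the germs with the same conductor and tame character (Section \ref{Smat}).
So the value of $H_g$ for general $(X,x_i,t_i)$ measures the generic fibre of the Hurwitz space over the equiramified deformations, on a general curve.

Consider the Blaschke product
\[
B(w)=w^{p-1}\Big(\frac{1-pw}{w-p}\Big)^{p+1}.
\]
The equation $B(w)=1$ has $2p$ simple roots, all on the unit circle, and $\pm1$ are among them.
Let $w_1,\ldots,w_{p-1}$ be the roots in the upper half plane and let $w_p=-1$.
Define
\[
h_j=(p-1)^2\,\frac{|w_j-p|^2+(p+1)^2}{|w_j-1|^2}\quad(j<p),\qquad h_p=(p^2-1)^2.
\]

\begin{theorem}\label{Tcount}
To each germ $\rho$, of any conductor, are attached numbers $P_1(\rho),\ldots,P_p(\rho)$ with the following property.
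For all $g\geq0$, $n\geq1$ and $\rho_1,\ldots,\rho_n$, and for general $(X,x_i,t_i)$,
\[
H_g(\rho_1,\ldots,\rho_n)=\sum_{j=1}^p h_j^{\,g-1}\prod_{i=1}^nP_j(\rho_i).
\]
The number $P_j(\rho)$ is the value at $w_j$ of the rational function in Definition \ref{Dlocal}, for any sufficiently large level of truncation.
If $\rho$ is wild, it depends only on the conductor and the tame character of $\rho$.
\end{theorem}

There are $p$ tame germs, one for each semisimple class $C$ of $G$.
Let $m_C(\rho)$ be the number of homomorphisms $\pi_1(\GG_m)\to G$ which have germ $\rho$ at $\infty$ (for a general parameter), are tame at $0$, and send a generator of tame inertia at $0$ to a fixed element of $C$.

\begin{corollary}\label{Ctame}
For every germ $\rho$ and for general $(X,x_i,t_i)$,
\[
H_g(\rho,\rho_2,\ldots,\rho_n)=\sum_C m_C(\rho)\,H_g(C,\rho_2,\ldots,\rho_n).
\]
\end{corollary}

We find $P_j(\rho)$ in closed form for the tame germs and for wild germs of each conductor at most $1$ (Section \ref{Sexample}).
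For larger conductors it is the normalized multidegree of an explicit variety, and we do not have a closed form.

The second theorem holds for every $p$ and in every rank.
Let $V$ be a finite-dimensional continuous $\FF_p$-representation of $I_K$.
Let $\sigma(V)$ be its conductor, meaning the largest upper jump of the image of $I_K$.
Let $\ell(V)$ be the length of the socle filtration of $V$ under wild inertia.
We call $V$ {\it small} if $(\ell(V)-1)\sigma(V)<p/2$.
View $I_K$ as the inertia group of $\pi_1(\Aff^1_k)$ at $\infty$.

\begin{theorem}\label{Tline}
Let $V$ and $V'$ be finite-dimensional continuous $\FF_p$-representations of $\pi_1(\Aff^1_k)$ whose irreducible subquotients are small.
Then restriction to $I_K$ is bijective on $\Hom(V,V')$ and on $\Ext^1(V,V')$.
In particular, if $q$ is a power of $p$ and $n\geq2$, a homomorphism $\pi_1(\Aff^1_k)\to\GL_n(\FF_q)$ with conductor less than $p/(2n-2)$ is determined by its restriction to $I_K$.
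\end{theorem}

When the irreducible subquotients are trivial, this is Harbater's theorem for the affine line.
Proposition \ref{Pexist} decides which small representations of $I_K$ extend to $\pi_1(\Aff^1_k)$.
Example \ref{Esharp} shows that the statement about $\Hom$ fails when $(\ell-1)\sigma=(p+1)/2$.

\paragraph{Outline.}

Section \ref{Sfrob} describes covers by Frobenius matrices and defines the local factors.
In Section \ref{Scompact}, we embed the set of covers in a proper stack by allowing the determinant of Frobenius to vanish.
The key step is Proposition \ref{Pboundary}: whatever the germs are, no such degenerate object exists on a general curve.
The number of covers is therefore an intersection number, which we compute by localization in Section \ref{Scount}.
Section \ref{Sline} treats the affine line and depends only on Section \ref{Smat}.

\section{Frobenius modules}\label{Sfrob}

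\subsection{Covers and matrices}\label{Smat}

Let $F$ be the absolute Frobenius.
On a smooth $k$-curve, or on the spectrum of $K$, the $\FF_p$-local systems are tensor equivalent to the pairs $(E,\varphi)$ where $E$ is a vector bundle and $\varphi:F^*E\to E$ is an isomorphism \cite[Prop.\ 4.1.1]{Ka:mod}.
We also regard $\varphi$ as a $p$-linear map on sections.
In the affine case, the complex $\varphi-1:E\to E$ computes the cohomology of the local system.

In a basis, $\varphi(v)=bv^{(p)}$, where $(p)$ raises each entry to the $p$th power.
A change of basis replaces $b$ by
\[
\gamma\cdot b=\gamma\, b\,(\gamma^{(p)})^{-1}.
\]
Thus a germ $\rho$ is given by a matrix $b\in\SL_2(K)$.
The stabilizer of $b$ in $\GL_2(K)$ is the centralizer $\Aut(\rho)$ of $\rho$ in $\GL_2(\FF_p)$.
If $b$ and $\gamma\cdot b$ have constant determinant, then so does $\gamma$.

A wild germ is an extension of $\chi^{-1}$ by $\chi$ for a character $\chi:I_K\to\FF_p^*$.
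The extension is given by an equation $y^p-y=t^{-\sigma}f$, where $f\in\CO^*$ and the conductor $\sigma$ has numerator prime to $p$.
Replacing $t$ by $tf^{-1/\sigma}$ makes $f=1$.
So all germs with the same $\chi$ and $\sigma$ differ by changes of parameter.

\subsection{The orbit of a germ}

Until Section \ref{Sline}, $p$ is odd.
Fix $b\in\SL_2(K)$ and let $d\geq0$ be its pole order.
The group $\CG=\{\gamma\in\GL_2(\CO)\mid\det\gamma\in k^*\}$ acts on
\[
J_N=t^{-d}M_2(\CO)/t^NM_2(\CO).
\]
Let $Z_N\subset J_N$ be the closure of the image of the orbit $\CG\cdot b$.
The determinant of an element of $J_N$ is defined modulo $t^{N-d}$, and on $Z_N$ it takes values in $k$.

\begin{lemma}\label{Lorbit}
Suppose $N\geq3d+1$.
\begin{description}
\item{(i)} If $\varphi\in t^{-d}M_2(\CO)$ has determinant in $k^*$ and image in $Z_N$, then $\varphi\in\CG\cdot b$.
\item{(ii)} At such a point, $Z_N$ is smooth of dimension $3N+d+1$, and its tangent space is the image of $(k+\mathfrak{sl}_2(\CO))\varphi$.
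\item{(iii)} For large $M$, the orbit $\CG\cdot b$ is stable under changes of parameter which are trivial modulo $t^M$.
\end{description}
\end{lemma}

\begin{proof}
Let $J^*$ be the set of matrices in $t^{-d}M_2(\CO)$ with determinant in $k^*$.
Let $r=2d+1$ and let $\CK$ be the kernel of $\SL_2(\CO)\to\SL_2(\CO/t^r)$.
For $\varphi\in J^*$ and $\delta\in\CK$, the map $\gamma\mapsto\delta\varphi\gamma^{(p)}\varphi^{-1}$ is a contraction of $\CK$.
Its fixed point satisfies $\gamma\cdot\varphi=\delta\varphi$.
Hence the twisted orbit $\CK\cdot\varphi$ is the coset $\CK\varphi$.
Two elements of $J^*$ which agree modulo $t^{3d+1}$ lie in the same coset.
This gives (iii).

The cosets form a variety $\CK\backslash J^*$, which is a bundle over a Schubert variety in the affine Grassmannian.
The group $\CG/\CK$ has dimension $3r+1$ and acts on it with finite stabilizers, because $\Aut(\rho)$ is finite for every $\rho$.
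All its orbits have the same dimension, so they are closed.
The locus $\det\neq0$ in $Z_N$ maps to $\CK\backslash J^*$: choose a lift and rescale its first row to make the determinant constant.
The image lies in the orbit of $b$, since this orbit is closed.
This gives (i).

By elementary divisors, the dimensions of the images of $\CK\varphi$ and $\mathfrak{sl}_2(\CO)\varphi$ in $J_N$ can be computed for $\varphi=\diag(t^{-d},t^d)$.
They are $3N+d-3r$ and $3N+d$.
So the image of $\CG\cdot b$ has dimension $3N+d+1$.
Its tangent space contains the image of $(k+\mathfrak{sl}_2(\CO))\varphi$, which has the same dimension.
\end{proof}

The group $\GL_2\subset\CG$ acts linearly on $J_N$.
Let $z_1,z_2$ be the standard weights of its diagonal torus.
The $(i,j)$ entry has weight $y_{ij}=z_i-pz_j$.
Put
\[
u=(1-p)(z_1+z_2),\qquad \Pi=y_{11}y_{12}y_{21}y_{22}.
\]
The equivariant class, or multidegree, $[Z_N]$ is a symmetric polynomial in $z_1,z_2$.
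It is homogeneous of degree $\operatorname{codim}Z_N=N+3d-1$.

\begin{definition}\label{Dlocal}
Let $\nu$ be the index in $\Aut(\rho)$ of the stabilizer of $b$ in $\CG$.
The {\it local factor} is
\[
P_{b,N}(w)=\frac{[Z_N]}{\nu\,u^{N-d-1}\,\Pi^{d}},\qquad w=z_1/z_2.
\]
\end{definition}

This function is invariant under $w\mapsto1/w$, and its poles lie in $\{0,1/p,p,\infty,-1\}$.

\section{A compactification of the set of covers}\label{Scompact}

Fix matrices $b_i$ for the germs $\rho_i$, with pole orders $d_i$, indices $\nu_i$ and orbit closures $Z_{i,N}$.
Let $D=\sum d_ix_i$.

\subsection{Stable triples}

Let $W$ be a line bundle on $X$.
A {\it triple} $(E,\varphi,\iota)$ consists of a rank two bundle $E$ whose determinant is trivial, a section $\varphi$ of
\[
\CV=\mathcal{H}om(F^*E,E)(D),
\]
and a map $\iota:E\to W$.
In a family, $\det E$ is required to come from the base, and no trivialization is chosen.
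The triple is {\it stable} if no non-zero rational section of $E$ is killed by both $\varphi$ and $\iota$.
This forces $\varphi\neq0$.
Let $\CN'$ be the stack of stable triples.
The map $\iota$ is an auxiliary device which is needed in Section \ref{Scount}.

\begin{proposition}\label{Pproper}
The stack $\CN'$ is proper and has finite stabilizers.
\end{proposition}

\begin{proof}
Stability says that the linear map $E\to F_*(E(D))\oplus W$ is injective.
Using the relative Frobenius, one sees that this is an open condition in families.
If $m$ is the largest degree of a line subbundle of $E$, stability gives $m\leq\deg W$ or $pm\leq m+\deg D$.
So $\CN'$ is of finite type.
Its diagonal is affine, so it remains to check the valuative criterion.

Let $R$ be a complete discrete valuation ring over $k$ with algebraically closed residue field.
Take a stable triple over its fraction field.
Extensions of $E$ to the regular surface $X_R$ correspond to lattices at the generic point of the special fibre.
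Trivialize $W$ at that point.
A lattice gives a stable triple over $R$ exactly when its norm satisfies
\begin{equation}\label{Enorm}
\|v\|=\max\{\|\varphi(v)\|^{1/p},|\iota(v)|\}\quad\text{for all }v.
\end{equation}
If the ratio of two such norms is at most $c\geq1$, then it is at most $c^{1/p}$.
So there is at most one extension.

For existence, let $\Omega$ be an algebraic closure of the fraction field of $R$.
Let $\mathcal F$ be the completion of $\Omega(X)$ for the absolute value given by the special fibre.
Consider the linear forms $l$ on $E\otimes\overline{\mathcal F}$ and the operator $(Vl)(v)=l(\varphi v)^{1/p}$.
The space of forms is the direct sum of a part killed by $V^2$ and a part with a basis of forms $l_j$ fixed by $V$.

We claim that the $l_j$ and the $V^m\iota$, for $m\geq0$, generate a finitely generated module over the valuation ring.
Write $V^{m+2}\iota=\sum c_j^{1/p^m}l_j$.
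We may assume that $|c_1|>1$ and that $|c_1|$ is maximal.
After subtracting an integral multiple of $V^2\iota$, the form $V^{m+2}\iota$ becomes $0$ or $a_ml_2$, where $|a_m|\leq|c_1|^{1/p^m}$.
These bounds tend to $1$.
So either all $|a_m|\leq1$ or the supremum of the $|a_m|$ is attained, which proves the claim.

Let $\|v\|$ be the maximum of the $|l_j(v)|$ and the $|V^m\iota(v)|$.
It satisfies (\ref{Enorm}).
If $\|v\|=0$ and $v\neq0$, then $\varphi$ is nilpotent on $v$, and the last non-zero iterate is killed by $\varphi$ and $\iota$.
This cannot happen in $E\otimes\mathcal F$, since stability is preserved by the separable extension $\mathcal F/\Omega(X)$.
So $E\otimes\mathcal F$ embeds isometrically in a finite power of a finite extension of $\mathcal F$.
By the Grauert--Remmert stability theorem, every finite extension of $\mathcal F$ has an orthogonal basis, and this property passes to subspaces \cite[Sections 2.4, 3.6, 5.3]{BGR}.
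The value group is divisible, so $E\otimes\mathcal F$ has an orthonormal basis.
By density, we can choose this basis to be defined after a finite extension of $R$.
It spans the required lattice.
\end{proof}

The frames of $E$ on the formal disc at $x_i$ which have constant determinant form a $\CG$-torsor.
Let $\CN\subset\CN'$ be the closed substack where, for each $i$, the matrix of $\varphi$ in such a frame lies in $Z_{i,N}$.
Let $\CM\subset\CN$ be the locus $\iota=0$.
On $\CN$, the determinant of $\varphi$ has no poles, so it is a constant $\lambda$.

\begin{lemma}\label{Linterior}
The locus $\lambda\neq0$ in $\CM$ is a finite set of reduced points with \'etale stabilizers.
Its degree is $H_g(\rho_1,\ldots,\rho_n)\prod\nu_i/(p-1)$.
\end{lemma}

\begin{proof}
The trivializations of $\det E$ for which $\lambda=1$ form an $\FF_p^*$-torsor.
Choosing one gives a $G$-torsor on $X-\{x_i\}$, whose germs are the $\rho_i$ by Lemma \ref{Lorbit}(i).
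Conversely, for such a torsor, there are $\nu_i$ lattices at $x_i$ in which $\varphi$ has matrix in $\CG\cdot b_i$.
This gives the degree.
By Lemma \ref{Lorbit}(ii), the infinitesimal automorphisms and deformations of $(E,\varphi)$ with $\lambda=1$ are governed by the complex $\mathcal{E}nd_0(E)\to\mathcal{E}nd_0(E)\varphi$, $a\mapsto a\varphi$.
This complex is acyclic.
\end{proof}

\subsection{The boundary on a general curve}

Choose $M$ as in Lemma \ref{Lorbit}(iii), and so large that the data $(X,x_i,t_i\bmod t_i^M)$ have no automorphisms.
Let $\CT$ be the moduli space of these data.
It is irreducible by \cite{DM}.
The word {\it general} refers to a dense open subset of $\CT$.

\begin{proposition}\label{Pboundary}
There exist $N_0$ and a dense open subset of $\CT$ over which $\lambda$ vanishes nowhere on $\CM$, for all $N\geq N_0$.
\end{proposition}

\begin{proof}
As $(X,x_i,t_i)$ varies, the stacks $\CM$ form a stack $\CM_N$ over $\CT$.
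These are closed substacks of one stack of finite type, and they decrease with $N$.
So their supports are equal for all $N$ beyond some $N_0$.
By Lemma \ref{Linterior}, the locus $\lambda\neq0$ has dimension at most $\dim\CT$.
It suffices to show that this locus is dense in $\CM_{N_0}$.
Then its complement has smaller dimension than $\CT$ and has finite stabilizers, so it does not dominate $\CT$.

Suppose that $\lambda$ vanishes on an irreducible component.
Choose a general point $(X,x_i,t_i,E,\varphi)$ of that component.
Let $j_i$ be the order of vanishing of $\varphi$ at $x_i$ as a section of $\CV$.
Let $\mathcal I$ be the ideal generated by $\lambda$ and, for each $i$, the first $j_i$ Taylor coefficients of $\varphi$ at $x_i$.
Near our point, $\mathcal I^c=0$ on $\CM_{N_0}$ for some $c$.
We construct a deformation over an Artin ring on which $\mathcal I^c\neq0$.

{\it Local deformations.}
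Take $N\geq N_0+(c+1)\max j_i$ and choose frames at the $x_i$.
The jet of $\varphi$ at $x_i$ lies in $Z_{i,N}$.
So it is the special value of a point $\zeta_i\in Z_{i,N}(k[[\epsilon]])$ with non-zero determinant.
After finite extensions of $k[[\epsilon]]$, we can assume that all these determinants equal the same square $\lambda=\mu^2$.
Let $v\geq1$ be the least valuation among $\lambda$ and the first $j_i$ coefficients of the $\zeta_i$.
Let $A=k[\epsilon]/\epsilon^{cv+1}$.

Lift $\zeta_i$ to a matrix $\varphi_i$ over $A((t))$ which reduces modulo $\epsilon$ to the matrix of $\varphi$.
Then
\[
\det(t^{d_i}\varphi_i)-\lambda t^{2d_i}\in\epsilon\, t^{N+d_i}A[[t]].
\]
One entry of $t^{d_i}\varphi_i$ is congruent modulo $\epsilon^v$ to $t^{j_i}$ times a unit.
Since $\epsilon^{v(c+1)}=0$, this entry divides $t^{(c+1)j_i}$ in $A[[t]]$.
So we can alter the opposite entry to make $\det\varphi_i=\lambda$ exactly.
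This changes $\varphi_i$ neither modulo $\epsilon$ nor modulo $t^{N_0}$.

At any other zero of $\varphi$, its matrix has the form $\gamma\diag(f,0)\gamma'$ with $\gamma,\gamma'\in\SL_2(\CO)$.
There we choose the deformation $\gamma\left(\begin{smallmatrix}f&-\mu\\ \mu&0\end{smallmatrix}\right)\gamma'$, which also has determinant $\lambda$.
Let $U$ be the affine curve obtained by removing these zeros and the $x_i$ from $X$.

{\it Patching.}
We claim that $(X,E,\varphi)$, with parameters and frames at the points outside $U$, has a deformation over $A$ with $\det\varphi=\lambda$ and with exactly these local matrices.
Suppose it has been constructed modulo $\epsilon^m$.
Lift the curve, the bundle with its trivial determinant, the parameters and the frames modulo $\epsilon^{m+1}$.
The determinant is a smooth map away from the zero matrix, so $\varphi$ lifts over $U$ with determinant $\lambda$.
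On each punctured disc, this lift differs from the prescribed matrix by $\epsilon^m\psi$.
Here $\psi\in M_2(K)$ is tangent to the cone $\det=0$ at the original matrix $\varphi$.

We can reglue each disc to $U$ using the substitution $t\mapsto t+\epsilon^m\xi$ and the matrix $1+\epsilon^ma$, for any $\xi\in K$ and $a\in\mathfrak{sl}_2(K)$.
Since $(1+\epsilon^ma)^{(p)}=1$, this changes $\psi$ by $\xi\, d\varphi/dt+a\varphi$.
Write $\varphi=\mathbf c\,\mathbf r$ as a column times a row.
The matrices $a\varphi$ are all the products $\mathbf c'\mathbf r$.
Stability says that $\mathbf r\,\mathbf v^{(p)}\neq0$ for all non-zero $\mathbf v\in K^2$, because $K/k(X)$ is separable.
So the ratio of the entries of $\mathbf r$ is not a $p$th power, and $d\mathbf r/dt$ is not proportional to $\mathbf r$.
Thus the matrices $\xi\, d\varphi/dt+a\varphi$ fill the three-dimensional tangent space, and we can make $\psi=0$.
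This proves the claim.

The result is an $A$-point of $\CM_{N_0}$ on which $\mathcal I=(\epsilon^v)$.
This is a contradiction, since $\epsilon^{cv}\neq0$.
\end{proof}

\begin{remark}
The absence of sections killed by Frobenius is modelled on the minimal extensions used in \cite{Pi} and \cite{Mi}.
The objects with $\lambda=0$ play the role that deformation data play in the theory of stable reduction, as in \cite{BW}.
\end{remark}

\section{The number of covers}\label{Scount}

Fix $N\geq N_0$ and a general $(X,x_i,t_i)$.
Let $e=\deg W+1-g$.
Take $e>0$ so large that $H^1(E^\vee\otimes W)=0$ at each point of $\CM$.
The torus $T=\GG_m$ acts on $\CN'$ by scaling $\iota$; let $\tau$ be its equivariant parameter.
We use $\CN$ as a master space in the sense of Thaddeus \cite{Th}.
Chow groups are those of \cite{EG}, with rational coefficients, and $\eu$ is the Euler class.
A point whose stabilizer is a group scheme of order $m$ has degree $1/m$.

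\subsection{Virtual classes}

Let $D'$ be an effective divisor of large degree which is disjoint from the $x_i$.
Allow $\varphi$ and $\iota$ to have poles on $D'$, and let $E$ vary in a bounded open family.
The resulting triples form a vector bundle over a smooth stack.
In a suitable open substack $\CU$ with finite stabilizers, $\CN'$ is the zero locus of the polar parts of $\varphi$ and $\iota$.
The localized Euler class of this section is denoted by $[\CN']^{\vir}$.
The polynomial $[Z_{i,N}]$ acts on it through the Chern roots of $E|_{x_i}$, and $u=(1-p)c_1(\det E)$.

The local conditions at the $x_i$ are not independent, because $\det\varphi$ is a global function.
The next lemma removes the redundant equations.

\begin{lemma}\label{Lred}
There is a $T$-equivariant class $[\CN]^{\red}$ of dimension $2e$ on $\CN$ which is the fundamental class where $\lambda\neq0$, and such that on $\CN'$
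\[
u^{\,g+\sum(N-d_i-1)}\,[\CN]^{\red}=\prod_i[Z_{i,N}]\cap[\CN']^{\vir}.
\]
\end{lemma}

\begin{proof}
Let $\CU_1\to\CU$ parametrize in addition a section $\zeta_0$ of $\CV|_{D'}$ and jets $\zeta_i\in Z_{i,N}$ of $\CV$ at the $x_i$.
Then $\CN\subset\CU_1$ is the zero locus of a section $s$ of a vector bundle $\CW$.
The components of $s$ are $\varphi-\zeta_0\in\CV(D')/\CV(-D')$, the jets $\varphi-\zeta_i$, and the polar part of $\iota$.
The localized Euler class of $s$ pushes forward to the right side of the formula.

Let $Q$ be the cokernel of
\[
H^0(\CO_X(2D+2D'))\to\CO_X(2D')/\CO_X\ \oplus\ \bigoplus_i t^{-2d_i}\CO/(k+t^{N-d_i}\CO).
\]
The kernel is $k$, so $\dim Q=g+\sum(N-d_i-1)$.
Let $\langle\ ,\ \rangle$ be the symmetric bilinear form on $\CV$ with $\langle\varphi,\varphi\rangle=\det\varphi$.
Define $c:\CW\to Q\otimes(\det E)^{1-p}$ by pairing the $i$th component with $\varphi+\zeta_i$, for $0\leq i\leq n$.
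Then $c(s)$ has components $\det\varphi-\det\zeta_i$.
So it is the image of the global function $\det\varphi$, and it vanishes on all of $\CU_1$.

The map $c$ is surjective along $\CN$.
Indeed, by Serre duality, a linear form on $Q$ is the residue pairing with a differential $\beta$ having poles of order at most $N-d_i$ at the $x_i$.
If it kills the image of $c$, then $\beta\varphi$ vanishes on $D'$.
Since $\deg D'$ is large and $\varphi\neq0$, this forces $\beta=0$.

Near $\CN$, then, $s$ is a section of the vector bundle $\ker c$.
Let $[\CN]^{\red}$ be its localized Euler class.
The formula follows from the Whitney sum formula.
The dimension of the class is
\[
(3g-4)+4(\deg D+1-g)+2e-\sum(N+3d_i-1)+\dim Q=2e.
\]
Where $\lambda\neq0$, the stack $\CU_1$ is smooth and $\CN$ is the vector bundle $H^0(E^\vee\otimes W)$ over $\CM$.
This is smooth of dimension $2e$, so the class is fundamental there.
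\end{proof}

\subsection{Localization}

The stabilizers in $\CN'$ need not be reduced.
We therefore explain why the localization formula of \cite{GP} applies.
Using a Quot scheme, write $\CU=[U/\Gamma]$ and $\CN'=[Y/\Gamma]$, where $U$ is smooth and $\Gamma$ is a general linear group.
Let $\mu$ denote a rank one subtorus of $\Gamma\times T$ which surjects onto $T$.
Write $Y^\mu$ for its fixed scheme and $\Gamma_\mu$ for its centralizer in $\Gamma$.
The stacks $[Y^\mu/\Gamma_\mu]$ are listed after the lemma, and they are proper.

\begin{lemma}\label{Lloc}
After inverting $\tau$, the class $[\CN']^{\vir}$ is the sum, over conjugacy classes of $\mu$, of the direct images of $[Y^\mu/\Gamma_\mu]^{\vir}/\eu(N_\mu)$.
Here $N_\mu$ is the moving part of the virtual tangent bundle of the stack $\CN'$.
\end{lemma}

\begin{proof}
Let $S\subset\mathsf B\subset\Gamma$ be a maximal torus and a Borel subgroup, with Weyl group $\mathsf W$.
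Let $\mathfrak b\subset\mathfrak g$ be the Lie algebras of $\mathsf B$ and $\Gamma$.
The loci $U^\mu$, for $\mu\subset S\times T$, are smooth, closed and disjoint.
Away from them $S\times T$ has finite stabilizers, so the Chow group of the complement is $\tau$-torsion.
By the self-intersection formula, $[U]=\sum[U^\mu]/\eu(N_{U^\mu/U})$ in the localized $(S\times T)$-equivariant Chow group.
Apply the localized Euler class of the section defining $Y$.

Pullback from $[Y/\mathsf B]$ to $[Y/S]$ is an isomorphism on Chow groups.
As an $(S\times T)$-scheme, $\mathsf B\times^{\mathsf B_\mu}Y^\mu$ is the vector bundle $\mathfrak b/\mathfrak b_\mu$ over $Y^\mu$.
So a class $\alpha$ on $[Y^\mu/S]$ corresponds to the direct image of $\eu(\mathfrak b/\mathfrak b_\mu)\alpha$ from $[Y^\mu/\mathsf B_\mu]$.
Now multiply by $\eu(\mathfrak g/\mathfrak b)/|\mathsf W|$ and push forward to $[Y/\Gamma]$; this undoes pullback along the flag bundle.
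Since $\eu(\mathfrak g/\mathfrak b)\eu(\mathfrak b/\mathfrak b_\mu)=\eu(\mathfrak g/\mathfrak g_\mu)\eu(\mathfrak g_\mu/\mathfrak b_\mu)$, each $\mu$ contributes $|\mathsf W_\mu|/|\mathsf W|$ times the stated term.
Summing over Weyl conjugates finishes the proof.
\end{proof}

One fixed locus is $\iota=0$.
At any other fixed point, $E$ is graded by the weights of $\mu$.
Normalize them so that $\iota$ is supported in weight $1$.
The map $\varphi\neq0$ multiplies weights by $p$.
So $E=L_1\oplus L_2$, where $L_2$ has weight $1$ and $\iota(L_1)=0$.
Stability gives $\varphi(L_1)\neq0$, so the weight $w_0$ of $L_1$ is $0$ or $1/p$.
Accordingly, $\varphi$ is a map $L_1^p\to L_1(D)$ or $L_1^p\to L_2(D)$.
For each $w_0$ and each $m=\deg L_1$, the fixed locus parametrizes a point of $\Pic^m(X)$ and two non-zero sections, modulo $\GG_m^2$.

From now on set $\tau=1$.
Put $P=\prod_iP_{b_i,N}$ and
\[
\widetilde B=B(z_1/z_2)\,\frac{1-z_1}{1-z_2},\qquad
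\Theta=-\Big(\frac{\partial}{\partial z_1}-\frac{\partial}{\partial z_2}\Big)\log\widetilde B.
\]

\begin{proposition}\label{Pres}
The number $H_g(\rho_1,\ldots,\rho_n)$ equals
\[
(1-p)\sum_{w_0\in\{0,1/p\}}\ \sum_{m\in\ZZ}\Res_{z_2=1}\Res_{z_1=w_0z_2}
\Big(\frac{-\Pi}{(z_1-z_2)^2}\Big)^{g-1}\Big(\frac{\Theta}{u}\Big)^{g}
\frac{P\,\widetilde B^m\,dz_1\,dz_2}{(1-z_1)^e(1-z_2)^e}.
\]
\end{proposition}

\begin{proof}
The equivariant degree of $[\CN]^{\red}$ is zero, since $\CN$ is proper and $e>0$.
After inverting $\tau$, this class is a sum $\alpha_0+\alpha_1$, with $\alpha_0$ supported on $\CM$ and $\alpha_1$ on the other fixed loci.
By Proposition \ref{Pboundary}, $\CM$ lies in the open set $\lambda\neq0$.
Restricting to this vector bundle shows that $\alpha_0$ has degree $\deg\CM$.

The class $u$ is nilpotent on the locus $\iota=0$ and invertible on the other fixed loci.
So Lemmas \ref{Lred} and \ref{Lloc} compute the degree of $\alpha_1$.
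It is the sum of the integrals of $\prod[Z_{i,N}]/(u^{\dim Q}\eu(N_\mu))$ over the virtual classes of the fixed loci indexed by $(w_0,m)$.

On such a locus, $L_1$ and $L_2$ are a Poincar\'e bundle $\mathcal P$ and its inverse, twisted by line bundles with classes $z_1$ and $z_2$.
Suppose a line bundle on $X\times\Pic^m$ is the product of $\mathcal P^c$ and a line bundle from $X$, and has Euler characteristic $\chi$ on the fibres.
Twist it by a class $y$.
By Grothendieck--Riemann--Roch, the Euler class of its derived direct image is numerically $y^\chi\exp(-c^2\theta/y)$, where $\theta$ is the theta class.
The summands of $\CV$ and $E^\vee\otimes W$ have the following invariants, where $\chi_0=\deg D+1-g$:
\[
\begin{array}{c|cccccc}
y&y_{11}&y_{22}&y_{12}&y_{21}&1-z_1&1-z_2\\ \hline
c&1-p&p-1&p+1&-p-1&-1&1\\
\chi-cm&\chi_0&\chi_0&\chi_0&\chi_0&e&e
\end{array}
\]
We have $\prod y^{-c}=\widetilde B$ and $\sum c^2/y=\Theta$.
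So the product of the inverses of these six Euler classes is
\[
\Pi^{-\chi_0}\,\widetilde B^m\,(1-z_1)^{-e}(1-z_2)^{-e}\exp(\Theta\theta).
\]
The deformations and automorphisms of $E$ coming from $(L_1L_2^{-1})^{\pm1}$ contribute $(-(z_1-z_2)^2)^{1-g}$.
Integration over $\Pic^m$ replaces $\exp(\Theta\theta)$ by $\Theta^g$.

Two of the six summands are fixed rather than moving.
They have $y=1-z_2$, and $y=y_{11}$ or $y_{21}$.
Integration over the two corresponding virtual projective bundles takes the residue in these two variables.
We must also divide by the order $p-1$ or $p$ of the subgroup of $\GG_m^2$ which fixes both sections.
That order is the Jacobian determinant of the two variables with respect to $(z_1,z_2)$.
So the result is the iterated residue in $z_1$ and $z_2$.
The formula now follows from Lemma \ref{Linterior} and Definition \ref{Dlocal}.
\end{proof}

\subsection{Summing the residues}

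\begin{proof}[Proof of Theorem \ref{Tcount}]
Substitute $z_1=wz$ and $z_2=z$.
Compute the residues on $|z-1|=\epsilon$ and on a circle around $w_0$ so small that $|\widetilde B|<1$.
This is possible because $B(w_0)=0$.
The terms with $m\leq m_0=-e-g$ have no pole at $z=1$.
So we can replace $\sum_m\widetilde B^m$ by $\widetilde B^{m_0}/(1-\widetilde B)$.
The only pole in the disc $|z-1|<\epsilon$ is then at $z=(1-B)/(1-wB)$, where $\widetilde B=1$.
Define
\[
\Phi=\frac{(1-wB)^2}{B(1-w)^2},\qquad
\kappa=w\Big(\frac{B'}{B}+\frac{B-B^{-1}}{1-w^2}\Big),\qquad
\eta=\frac{(p-1)(w-p)(pw-1)}{(w-1)^2}\,\kappa.
\]
At this pole, direct substitution gives $(1-z)(1-wz)=1/\Phi$ and
\[
\frac{\partial\widetilde B}{\partial z}=(1-w)\Phi,\qquad
\frac{\Theta}{u}=\frac{\kappa}{(p-1)wz^2},\qquad
\frac{-\Pi\,\Theta}{u(z_1-z_2)^2}=\eta.
\]
Hence $H_g=\Res_0\omega+\Res_{1/p}\omega$, where
\[
\omega=\eta^{g-1}\kappa\,P\,\Phi^{e-1}\,\frac{1-wB}{(1-w)(1-B)}\,\frac{dw}{w}.
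\]
Since $B(1/w)=1/B(w)$, the functions $\Phi,\kappa,\eta$ and the form $\omega$ are invariant under $w\mapsto1/w$.
The poles of $\omega$ lie at $0,1/p,p,\infty$ and at the roots of $B=1$.
By the residue theorem,
\[
H_g=-\frac12\sum_{B(w)=1}\Res_w\omega.
\]

At $w=w_j^{\pm1}$ with $j<p$, we have $\Phi=1$ and
\[
\kappa=wB'=(p-1)\Big(1+\frac{(p+1)^2}{|w-p|^2}\Big).
\]
So $\eta=h_j$ and the residue is $-h_j^{g-1}P(w_j)$.

At $w=1$, the function $\kappa$ vanishes.
By symmetry it vanishes to order at least two.
So $\eta$ and $\omega$ are regular there.

At $w=-1$, we have $\Phi=1$, $\kappa=2wB'=4(p-1)$ and $\eta=h_p$.
If $P$ is regular at $-1$, the residue is therefore $-2h_p^{g-1}P(-1)$.

We show that each $P_{b,N}$ is regular at $-1$ for large $N$.
Let $c$ be the order of vanishing of $\Phi-1$ at $-1$.
Apply the above with $g=1$ and $c$ copies of the germ of $b$.
The number $H_1$ and the residues at the other roots do not depend on $e$.
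So neither does $\Res_{-1}\omega$.
Taking finite differences in $e$ gives $\Res_{-1}(\Phi-1)^r\omega=0$ for all $r\geq1$.
If $P_{b,N}$ had a pole of order $r\geq1$, this form would have a simple pole, which is a contradiction.

This proves the formula of the theorem with the factors $P_{b_i,N}(w_j)$, for all large $N$.
It remains to see that these factors are eventually independent of $N$ and depend only on the germ.

The numbers $h_j$ are distinct.
Indeed, for $j<p$ and $y=w_j+w_j^{-1}$, we have $h_j=(p-1)^2(2p^2+2p+2-py)/(2-y)$.
This is an injective function of $y$, and it takes the value $h_p$ only at $y=2p/(p^2+p+1)$.
That value is excluded, since $w_j^{\pm1}$ is integral over $\ZZ[1/p]$.
By Vandermonde's determinant, the values $P_{b,N}(w_j)$ for large $N$ are therefore determined by the general values of $H_0(\rho),\ldots,H_{p-1}(\rho)$.
These do not depend on $b$ or $N$, and they are unchanged when $\rho$ is altered by a change of parameter.
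\end{proof}

\begin{proof}[Proof of Corollary \ref{Ctame}]
Consider the vectors $P(\rho)=(P_j(\rho))_j\in\mathbb C^p$ and the bilinear form $\sum_jh_j^{-1}a_ja'_j$.
By the theorem, the pairing of $P(\rho)$ and $P(\rho')$ is $H_0(\rho,\rho')$.
The tame fundamental group of $\GG_m$ is procyclic, and each semisimple class of $G$ is closed under inversion.
So $H_0(C,C')$ is $|C|/|G|$ if $C=C'$ and is zero otherwise.
Hence the $p$ vectors $P(C)$ form an orthogonal basis.
The coefficient of $P(C)$ in $P(\rho)$ is $|G|H_0(\rho,C)/|C|=m_C(\rho)$.
Now substitute this expansion in Theorem \ref{Tcount}.
\end{proof}

\begin{remark}
Sums over the roots of an equation such as $B=1$ are familiar from index formulas on moduli of bundles \cite{TW}.
In characteristic $p$, formulas of Verlinde type count dormant indigenous bundles \cite{Wa}, and \cite{KW} computes the degree of the Verschiebung in rank two.
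That degree counts preimages under Frobenius pullback, whereas a cover corresponds to a fixed point.
\end{remark}

\subsection{Example: germs of small conductor}\label{Sexample}

Let $1\leq a\leq(p-1)/2$ and consider the matrices
\[
\text{(a)}\ \begin{pmatrix}t^{-a}&0\\0&t^a\end{pmatrix},\qquad
\text{(b)}\ \begin{pmatrix}0&-t^a\\t^{-a}&0\end{pmatrix},\qquad
\text{(c)}\ \begin{pmatrix}t^{-a}&t^a\\0&t^a\end{pmatrix}.
\]
Solving $v=bv^{(p)}$ shows that (a) and (b) give the non-trivial tame germs.
Their eigenvalues are given by the action on $t^{\pm a/(p-1)}$ and on $t^{\pm a/(p+1)}$ respectively.
The germ (c) is wild of conductor $2a/(p-1)$.

\begin{proposition}
The trivial germ has local factor $1$.
In the three cases above, $P_{b,N}=f(w)+f(1/w)$, where
\[
f(w)=\frac{f_0(w)}{w-1}\Big(\frac{w-p}{w(1-pw)}\Big)^a
\]
and $f_0$ is respectively $w-p$, $(1-p)w$ and $p(1-p)(w+1)$.
The one exception is case (a) with $a=(p-1)/2$, where this must be divided by $p+1$.
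\end{proposition}

\begin{proof}
Let $\mathcal A\subset M_2(\CO)$ be the order of matrices which are lower triangular modulo $t$, and let $\CG_1=\CG\cap\mathcal A$.
Let $b_0=b$ in cases (a) and (b), and let $b_0=\diag(t^{-a},t^a)$ in case (c).
Let $Y\subset J_N$ consist of the matrices $mb_0$ for which $\det m$ is a constant $\lambda$ modulo $t^{N-a}$, with the following further condition.
In cases (a) and (b), $m\in\mathcal A$.
In case (c), $m\in M_2(\CO)$ and $m_{11}(0)^{p+1}m_{12}(0)^{p-1}=\lambda^p$.
Since $0<2a<p$, the scheme $Y$ is stable under $\CG_1$, and it contains $b$.

The part of $Y$ where $\lambda\neq0$ is smooth and irreducible of dimension $3N+a$.
The part where $\lambda=0$ has smaller dimension.
This is because $\det m\equiv0\bmod t^r$ has codimension $r$ in $\mathcal A$, as one sees by degenerating it to $m_{11}m_{22}\equiv0$.
In case (c) we apply this to $m$, or to $m$ with its columns exchanged.
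So $Y$ is an integral complete intersection.
By dimension it is the closure of $\CG_1\cdot b$.
Its class is $(y_{12}y_{22})^{2a}u^{N-a-1}$ times $y_{12}$, $y_{11}$ or $pu$ respectively.
The same argument gives $[Z_N]=u^{N-1}$ for $b=1$.

By Lemma \ref{Lorbit}(ii), the proper map $\CG\times^{\CG_1}Y\to Z_N$ is generically \'etale.
Its degree times $\nu$ is the index in $\Aut(\rho)$ of the stabilizer of $b$ in $\CG_1$.
This stabilizer contains the constant diagonal automorphisms of $b$.
When $2a=p-1$ in cases (a) and (c), it also contains the matrices $\left(\begin{smallmatrix}1&ct\\0&1\end{smallmatrix}\right)$ with $c\in\FF_p$.
These generate $\Aut(\rho)$, except for the central germ, where they generate a Borel subgroup and the index is $p+1$.
Localization on $\CG/\CG_1=\mathbb P^1$, whose tangent weights are $\pm(z_1-z_2)$, gives the formula.
\end{proof}

For $p=3$, the numbers $h_j$ are $192$, $48$ and $64$, and the germ (c) has local factors $32$, $-8$ and $0$.
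The identity $1/192+1/48+1/64=1/24$ expresses that the projective line is simply connected.
The identity $32/192-8/48=0$ says that this wild germ does not extend to the affine line.

\section{Covers of the affine line}\label{Sline}

In this section $p$ is any prime.
Let $x=1/t$ be the coordinate on $\Aff^1_k$.
Let $\deg$ be the negative of the valuation on $K$ and on its algebraic extensions, so that $\deg x=1$.

\subsection{Norms on Frobenius modules}

Let $(E,\varphi)$ be the Frobenius module over $K$ of a representation $V$ of $I_K$.
A {\it norm} on $E$ is a function $\deg(\sum a_ie_i)=\max(\deg a_i+\mu_i)$, for some basis $e_i$ and real numbers $\mu_i$.
Such a basis is called orthogonal.
Pullback by Frobenius gives a second norm $\deg^\varphi$.
For any orthogonal basis $e_i$, the vectors $\varphi(e_i)$ are orthogonal for $\deg^\varphi$, with degrees $p\mu_i$.
We say that the norm has {\it height} at most $h$ if
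\[
\deg\leq\deg^\varphi\leq\deg+h.
\]

\begin{lemma}\label{Lheight}
There is a norm on $E$ of height at most $(1-1/p)(\ell(V)-1)\sigma(V)$.
\end{lemma}

\begin{proof}
Write $\ell=\ell(V)$ and $\sigma=\sigma(V)$.
Let $L$ be the splitting field of $V$, let $K'$ be its maximal tame subextension, and let $C=\Gal(K'/K)$.
Let $V_1,\ldots,V_\ell$ be the graded pieces of the socle filtration.
Since $p\nmid|C|$, there is a $C$-equivariant splitting $E\otimes K'\simeq\bigoplus V_i\otimes K'$.
In it, $\varphi$ has a block upper unitriangular matrix $b=(b_{ij})$.

The field $K'$ is the direct sum of $\{f^p-f\}$ and the span of the monomials of positive degree which are not $p$th powers.
Both summands are stable under $C$.
By induction on $j-i$, we can change the splitting equivariantly so that the entries of $b_{ij}$ lie in the second summand for all $i<j$.
Then the derivation $\partial=t\,d/dt$ preserves their degrees.

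Let $Y$ be a block unitriangular matrix over $L$ with $Y=bY^{(p)}$.
We claim that $\deg b_{ij}\leq(j-i)\sigma$ and $\deg Y_{ij}\leq(j-i)\sigma/p$.
Use induction on $j-i$ and the equations
\[
Y_{ij}-Y_{ij}^{(p)}=b_{ij}+\sum_{i<l<j}b_{il}Y_{lj}^{(p)},\qquad
\partial Y_{ij}=\partial b_{ij}+\sum_{i<l<j}(\partial b_{il})Y_{lj}^{(p)}.
\]
Both sums have degree at most $(j-i)\sigma$, so the bound on $Y_{ij}$ follows from the bound on $b_{ij}$.
If $j-i=1$, the degree of a non-zero entry of $b_{ij}$ is the conductor of an Artin--Schreier extension inside $L$.
So it is at most $\sigma$.

Suppose $j-i\geq2$ and that an entry of $b_{ij}$ has degree $r>(j-i)\sigma$.
The corresponding entry $y$ of $Y_{ij}$ then has $\deg y=r/p$ and $\deg\partial y=r$.
By Hilbert's formula for the different, $\partial$ raises degrees on $L$ by at most $\sum_{m\geq1}(|I_m|-1)/|I_0|\leq\sigma$.
Here the $I_m$ are the lower ramification groups of $L/K$.
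So $r\leq r/p+\sigma$ and $r\leq2\sigma$, a contradiction.

Give $V_i$ the degree $(i-1)\sigma/p$.
By the claim, $b$ is an isometry of the norm in which $V_i$ has degree $(i-1)\sigma$.
So the latter norm is $\deg^\varphi$, and the height is as stated.
The norm descends to $E$, because $E\otimes K'$ has an orthogonal basis of eigenvectors of $C$, and these become invariant after multiplication by monomials.
\end{proof}

\begin{lemma}\label{Lacyclic}
Suppose $V$ is a representation of $\pi_1(\Aff^1_k)$, with Frobenius module $E_0$ over $k[x]$.
Suppose $E=E_0\otimes K$ has a norm of height at most $h<p-1$.
Then $E_0$ has a basis which is orthogonal, with degrees in $[0,h/(p-1)]$.
Also, $H^i(\Aff^1_k,V)\to H^i(I_K,V)$ is bijective for all $i$.
\end{lemma}

\begin{proof}
By the reduction theory of $k[x]$-lattices \cite{Ma}, $E_0$ has a basis $e_i$ which is orthogonal.
Its degrees $\mu_1\leq\mu_2\leq\cdots$ are the successive minima of $E_0$.
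The $\varphi(e_i)$ also form a basis of $E_0$, so the successive minima for $\deg^\varphi$ are the $p\mu_i$.
Hence $\mu_i\leq p\mu_i\leq\mu_i+h$, which is the first statement.

In particular $0\leq\mu_i<1$.
So the elements of negative degree form the subgroup $E_-=\bigoplus t\CO e_i$, and $E=E_0\oplus E_-$.
We have $\deg\varphi(v)\leq p\deg v$, so $\varphi$ preserves $E_-$ and is topologically nilpotent on it.
Thus $\varphi-1$ is bijective on $E_-$, which gives the second statement.
\end{proof}

\subsection{Uniqueness and existence}

\begin{proof}[Proof of Theorem \ref{Tline}]
We must show that restriction is bijective on the cohomology of the local system $V^\vee\otimes V'$.
By the five lemma, we may assume that $V$ and $V'$ are irreducible, and so small.
By Lemma \ref{Lheight}, their modules have norms of heights at most $h$ and $h'$, with $h,h'<(p-1)/2$.
The operator norm on $\Hom(E,E')$ satisfies $-h\leq\deg^\varphi-\deg\leq h'$.
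After adding the constant $h/(p-1)$, it has height at most $h+h'<p-1$.
So Lemma \ref{Lacyclic} applies.

For the last statement, view $\FF_q^n$ as an $\FF_p$-vector space.
A $p$-subgroup of $\GL_n(\FF_q)$ is conjugate to a unitriangular group, so $\ell\leq n$.
Subquotients of small representations are small.
If two such homomorphisms agree on $I_K$, the identity of $\FF_q^n$ therefore intertwines them.
\end{proof}

\begin{proposition}\label{Pexist}
Let $V$ be a small representation of $I_K$ of dimension $n$.
Choose a norm on $E$ of height at most $h<(p-1)/2$, and put $\epsilon=h/(p-1)$.
Then $V$ extends to $\pi_1(\Aff^1_k)$ if and only if both of the following hold:
\begin{description}
\item{(i)} there is an orthogonal basis of $E$ with degrees in $[0,\epsilon]$;
\item{(ii)} the matrix $b$ of $\varphi$ in one (equivalently, any) such basis lies in $\GL_n(\CO)\GL_n(k[x])$.
\end{description}
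\end{proposition}

Condition (ii) says that $K^n=b\,k[x]^n\oplus t\CO^n$.
This is a finite problem of linear algebra in the coefficients of $b$.

\begin{proof}
Condition (i) is necessary by Lemma \ref{Lacyclic}, so assume it and fix such a basis.
Its $\CO$-span is the set of vectors of degree at most $\epsilon$.
A matrix in $tM_n(\CO)$ has operator degree at most $\epsilon-1$.
Conversely, a matrix of degree at most $\epsilon-1$ lies in $tM_n(\CO)$, because $\epsilon<1/2$.
If $a$ has degree $-r\leq\epsilon-1$, then $ba^{(p)}b^{-1}$ has degree at most
\[
h-pr\leq-r-(p-1)(1-2\epsilon).
\]
So $\gamma\mapsto b\gamma^{(p)}b^{-1}$ is a contraction of the group $\CK=1+tM_n(\CO)$.

Suppose $V$ extends.
The basis of $E_0$ in Lemma \ref{Lacyclic} spans the same $\CO$-lattice as our basis.
After a constant change of that basis, we obtain $\gamma\in\CK$ with $A=\gamma^{-1}b\gamma^{(p)}\in\GL_n(k[x])$.
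Then $A=\gamma^{-1}(b\gamma^{(p)}b^{-1})b\in\CK b$, which gives (ii).

Conversely, suppose $b=\delta A$ with $\delta\in\GL_n(\CO)$ and $A\in\GL_n(k[x])$.
We can assume that $\delta\in\CK$.
The contraction $\gamma\mapsto b\gamma^{(p)}b^{-1}\delta$ has a fixed point, and it satisfies $\gamma^{-1}b\gamma^{(p)}=A$.
So the \'etale cover of $\Aff^1_k$ with equations $v=Av^{(p)}$ extends $V$.
\end{proof}

\begin{remark}
Lemma \ref{Lacyclic} is in the spirit of the Euler--Poincar\'e bounds of Pink \cite{Pi} and Miller \cite{Mi}.
The contraction arguments in Lemma \ref{Lorbit} and Proposition \ref{Pexist} are of a kind used for Kisin modules in \cite{PR} and \cite{LLLM}.
\end{remark}

\begin{example}\label{Esharp}
Let $p$ be odd.
The matrix $\left(\begin{smallmatrix}x&-1\\1&0\end{smallmatrix}\right)$ defines a connected $\SL_2(\FF_p)$-cover of the affine line.
Its quotient by a Borel subgroup is the curve $y^{p+1}-xy+1=0$ studied by Abhyankar and Serre \cite{Ab}.
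At $y=\infty$ this curve has ramification index $p$ and different $2p$, so the conductor is $(p+1)/(p-1)$.

Pull the cover back by $x\mapsto x^{(p-1)/2}$.
It stays connected, its conductor becomes $(p+1)/2$, and its inertia group becomes cyclic of order $2p$.
The standard representation $V$ is absolutely irreducible, but its restriction to $I_K$ has a non-scalar endomorphism.
Here $\ell(V)=2$.
So the bound $p/2$ in the definition of small cannot be raised beyond $(p+1)/2$.
\end{example}

\end{document}
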